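\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf The classification of self-consistent sources for the dispersionless mKP hierarchy and the Cauchy problem for the equations with sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all self-consistent sources of the dispersionless mKP (dmKP) hierarchy that can be built from finitely many additional fields, which may obey evolution equations of any order. Up to local terms, every source is a rational function of the momentum plus logarithms with constant coefficients. This also classifies the corresponding symmetry constraints. We then decide which of the resulting (2+1)-dimensional equations are hyperbolic. These are exactly the third order equations with real logarithmic sources satisfying an explicit sign condition. They are symmetric hyperbolic, and locally well-posed in Sobolev spaces for large data. The other equations, including the dmKP equation with self-consistent sources of Xiao and Zeng, are ill-posed on every non-characteristic plane.
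\end{abstract}

\section{Introduction}

In a dispersionless hierarchy the Lax operator is replaced by a function of a momentum $p$ \cite{TT,CT}. Lax functions with finitely many parameters have been studied since Zakharov's work on the Benney equations \cite{Za}. Rational ones occur in the Whitham hierarchy and in topological field theory \cite{Kr,AK}. For the dispersionless KP (dKP) hierarchy, Bogdanov and Konopelchenko \cite{BK} derived both the rational functions with simple poles and the logarithmic (waterbag) functions from symmetry constraints. Higher poles are combined with logarithms in \cite{FS}, and further meromorphic Lax functions are treated in \cite{SB}.

Equations with self-consistent sources are the non-stationary versions of such constraints. After studying the dKP case \cite{XZ1}, Xiao and Zeng \cite{XZ} inserted a WKB ansatz into the squared eigenfunction constraint of the mKP hierarchy \cite{OC} and obtained
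\begin{equation}\label{xz}
\cL^n=(\cL^n)_{\ge1}-\sum_{i=1}^N\Big(\frac{a_i}{p_i}+\frac{a_i}{p-p_i}\Big).
\end{equation}
They proved that the constrained flows commute, constructed the dmKP hierarchy with these sources, and found some hodograph solutions. B\"acklund transformations followed in \cite{XZ2}.

These works construct particular sources and particular solutions. They do not say whether other sources exist, or whether the equations can be solved for general data. The closest classification results that we know concern first order systems with two components \cite{FK}, first order systems with one constant diagonal matrix \cite{OS}, and Vlasov-type equations \cite{OPS}. None of them covers the present problem, and we know of no previous treatment of the Cauchy problem for the dmKP equation with sources.

In this paper we answer both questions. Theorem \ref{class} shows that poles, logarithms and local terms exhaust all sources. It assumes nothing about the dependence on $p$ of the source, which is just a formal series, and it puts no bound on the number or the differential order of the additional fields. The rational and logarithmic functions are of the kind already met in \cite{BK,FS}; what is new is that there is nothing else. Theorems \ref{hyp} and \ref{cauchy} then separate the well-posed equations from the ill-posed ones. The sources (\ref{xz}) always give ill-posed equations, while suitable logarithmic sources give well-posed ones.

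Section 2 defines sources and lists the standard ones. In section 3 we prove that the list is complete and identify the part of it that can come from squared eigenfunctions. Section 4 deals with hyperbolicity and the Cauchy problem.

\section{The dmKP hierarchy and its self-consistent sources}

Let
\[
\cL=p+\sum_{j\ge0}V_jp^{-j},\qquad V=V_0,\qquad \cQ_k=(\cL^k)_{\ge1},\qquad \{A,B\}=A_pB_X-A_XB_p,
\]
and put $\cD_k=\partial_{T_k}-\{\cQ_k,\cdot\}$. The dmKP hierarchy is $\cD_k\cL=0$, $k\ge1$. It implies
\begin{equation}\label{zc}
(\cQ_l)_{T_k}-(\cQ_k)_{T_l}+\{\cQ_l,\cQ_k\}=0 .
\end{equation}
Each $\cD_k$ preserves the polynomials in $p$ without constant term. We write $Y=T_2$, $D=\partial_X$ and $E=\frac12\partial_Y$. Since $\cQ_2=p^2+2Vp$, the second flow is
\begin{equation}\label{chain}
EV_j=DV_{j+1}+VDV_j+jV_XV_j,\qquad j\ge0.
\end{equation}

Now take finitely many additional fields $w_1,\dots,w_m$. Let $\cA$ be the field of germs, at a fixed point, of meromorphic functions of finitely many of the independent variables $D^sV_j$, $D^sw_\alpha$. The new fields evolve by
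\begin{equation}\label{cov}
Ew_\alpha=K_\alpha,\qquad \alpha=1,\dots,m,
\end{equation}
with arbitrary $K_\alpha\in\cA$. Then $D$ and $E$ are commuting derivations of $\cA$. We call (\ref{cov}) a {\it finite covering}.

An equation with sources is the zero-curvature condition
\begin{equation}\label{lax}
\cD_2G=2pV_T
\end{equation}
of the conservation equations $p_Y=[\cQ_2(p)]_X$, $p_T=[G(p)]_X$, where $G$ is a Laurent series in $p^{-1}$. We also allow a term $c\log p$ in $G$, and count it as part of $G_{\le0}$. By (\ref{lax}), $\Phi=G_{\le0}$ satisfies $(\cD_2\Phi)_{\le0}=0$, and it contributes $-\Phi_{0,X}$ to $V_T$. This leads to the following definition.

\medskip\noindent{\bf Definition}. A {\it source} in a finite covering is a formal series
\[
\Phi=c\log p+\sum_{j\ge0}\Phi_jp^{-j},\qquad c\in\mathbb C,\quad \Phi_j\in\cA,
\]
such that $(\cD_2\Phi)_{\le0}=0$ identically, that is,
\begin{equation}\label{src}
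E\Phi_j=D\Phi_{j+1}+VD\Phi_j+(j\Phi_j-c\,\delta_{j0})V_X,\qquad j\ge0 .
\end{equation}

Sources form a vector space over $\mathbb C$. We describe two families of them.

\medskip\noindent 1. {\it Local sources}. Put $\Lambda_{-1}=\log\cL$ and $\Lambda_\ell=(\cL^{\ell+1})_{\le0}/(\ell+1)$ for the other integers $\ell$. These are sources because $\cD_2\cL=0$. If $j+\ell\ge0$, the coefficient of $p^{-j}$ in $\Lambda_\ell$ is $V_{j+\ell}$ plus a polynomial in $V_0,\dots,V_{j+\ell-1}$. It is constant if $j+\ell=-1$ and zero if $j+\ell<-1$. So every series
\[
f(\cL)_{\le0}=\sum_{\ell\le\ell_0}c_\ell\Lambda_\ell,\qquad c_\ell\in\mathbb C,
\]
is a well-defined source. It changes $V_T$ only by flows of the dmKP hierarchy.

\medskip\noindent 2. {\it Standard sources}. These are finite sums $\Psi=\sum_i\Psi^{(i)}$ of blocks
\begin{align}
\Psi^{(i)}&=\gamma_i\log\Big(1-\frac p{p_i}\Big)+g_i(p-p_i)-g_i(-p_i),\qquad 1\le i\le N,\label{blk}\\
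\Psi^{(0)}&=\gamma_0\log p+\sum_{j=0}^{e_0}g_{0,j}\,p^{-j},\label{blk0}
\end{align}
expanded at $p=\infty$, where $g_i(z)=\sum_{j=1}^{e_i}g_{i,j}z^{-j}$. The $\gamma_i$ are constants, and $p_1,\dots,p_N$ are distinct and nonzero. For $i\ge1$ we require that $\Psi^{(i)}_p$ has a pole of order exactly $e_i+1$ at $p_i$. The block $\Psi^{(0)}$ may be absent, and we put $p_0=0$. With $\widetilde\cQ_{k,i}(z)=\cQ_k(p_i+z)-\cQ_k(p_i)$, the fields of a standard source evolve by
\begin{equation}\label{flow}
p_{i,T_k}=[\cQ_k(p_i)]_X,\qquad g_{i,T_k}=\{\widetilde\cQ_{k,i},g_i\}_{<0},\qquad
\Psi^{(0)}_{T_k}=\{\cQ_k,\Psi^{(0)}\}_{\le0},
\end{equation}
where $i\ge1$ and the middle bracket is taken in $(z,X)$. For $k=2$ and $i\geq1$ this reads
\begin{equation}\label{flow2}
\begin{split}
p_{i,Y}&=(p_i^2+2Vp_i)_X,\\
\tfrac12(g_{i,j})_Y&=(g_{i,j+1})_X+(p_i+V)(g_{i,j})_X+j(p_i+V)_X\,g_{i,j},
\end{split}
\end{equation}
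with $g_{i,e_i+1}=0$. The source in (\ref{xz}) is the case $\gamma_i=0$, $e_i=1$, $g_{i,1}=-a_i$, without $\Psi^{(0)}$.

\begin{lemma}\label{block}
Let $\Psi^{(i)}$ be a block (\ref{blk}), with its fields evolving in any way. Then $\cD_k\Psi^{(i)}$ is a rational function of $p$ which vanishes at $p=0$ and has no finite pole other than $p_i$. It is a polynomial if and only if the first two equations in (\ref{flow}) hold.
\end{lemma}

\pf The derivatives of $\Psi^{(i)}$ in $X$, $T_k$ and $p$ are rational, with $p_i$ as their only pole. The first two vanish at $p=0$, and so does $(\cQ_k)_X$. This gives the first statement.

Write $\Psi^{(i)}=F(z)$ with $z=p-p_i$. Taking derivatives at fixed $z$, we have
\[
\cD_k\Psi^{(i)}=F_{T_k}-\{\widetilde\cQ_{k,i},F\}+\big([\cQ_k(p_i)]_X-p_{i,T_k}\big)F_z .
\]
Since $\widetilde\cQ_{k,i}(0)=0$, the first two terms have principal part $g_{i,T_k}-\{\widetilde\cQ_{k,i},g_i\}_{<0}$ at $z=0$, which has order at most $e_i$. The pole of $F_z$ has order $e_i+1$. The second statement follows. \epf

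\begin{proposition}\label{comm}
Under (\ref{flow}), $(\cD_k\Psi)_{\le0}=0$ for all $k$. The flows (\ref{flow}), together with the dmKP flows, commute.
\end{proposition}

\pf By Lemma \ref{block}, and by definition for $i=0$, each $\cD_k\Psi^{(i)}$ is a polynomial without constant term. Hence so is $[\cD_k,\cD_l]\Psi^{(i)}$. By (\ref{zc}) this equals $[\partial_{T_k},\partial_{T_l}]\Psi^{(i)}$, which contains no positive power of $p$. So it is zero. The derivatives of a block with respect to its fields are linearly independent functions of $p$. Therefore the commutator annihilates every field. \epf

\section{The classification of the sources}

\begin{theorem}\label{class}
Every source in every finite covering has the form
\begin{equation}\label{main}
\Phi=f(\cL)_{\le0}+\Psi ,
\end{equation}
where $f(\cL)_{\le0}$ is a local source and $\Psi$ is a standard source. The fields of $\Psi$ are algebraic over $\cA$, except that $g_{0,0}$ may also contain the terms $\gamma_i\log(-p_i)$. They satisfy (\ref{flow}) with $k=2$ as a consequence of (\ref{chain}) and (\ref{cov}).
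\end{theorem}

Thus, near a generic point, a differential substitution maps the given covering to the first order system (\ref{flow}). Only the $Y$-flow is assumed, and the higher flows come for free by Proposition \ref{comm}. The proof has three steps. We remove the local part, show that the $p$-derivative of the remainder is rational, and then examine its poles.

We use symbols of Fr\'echet derivatives, in the spirit of the symbolic method \cite{GD,SW}. For a field $u$, that is, one of the $V_j$ or $w_\alpha$, and for $F\in\cA$, put
\[
\nabla_u^\xi F=\sum_{s\ge0}\frac{\partial F}{\partial(D^su)}\,\xi^s\in\cA[\xi].
\]
The chain rule gives
\begin{equation}\label{rule}
\nabla_u^\xi DF=(D+\xi)\nabla_u^\xi F,\qquad
\nabla_u^\xi EF=E\nabla_u^\xi F+\sum_v(\nabla_v^{D+\xi}F)\big[\nabla_u^\xi Ev\big].
\end{equation}
The sum runs over all fields, and $\nabla_v^{D+\xi}F$ is the operator obtained by substituting $D+\xi$ for $\xi$, with the coefficients on the left. By the first rule, if $DF$ is independent of $u$ and its derivatives, then so is $F$. In particular the kernel of $D$ is $\mathbb C$.

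Let $\cA_l$ consist of the elements of $\cA$ that involve only the $w_\alpha$, $V_0,\dots,V_l$ and their derivatives. Fix $J\ge1$ such that $\Phi_0$ and all $K_\alpha$ lie in $\cA_J$. We say that a source has {\it level} $\ell$ if its $j$-th coefficient lies in $\cA_{\max(J,j+\ell)}$ for every $j$. Since $E\cA_l\subset\cA_{l+1}$ for $l\ge J$, induction in (\ref{src}) shows that $\Phi$ has level $J$.

\begin{lemma}\label{div}
Let $C_a\in\cA[\xi,\eta]$, $a\ge J$, satisfy $(D+\xi+\eta)C_a=\xi C_{a-1}$ for all $a>J$. Then all $C_a$ vanish.
\end{lemma}

\pf The operator $D+\xi+\eta$ is injective and raises the total degree by one. So either all $C_a$ vanish or none does. In the second case their homogeneous parts of highest degree satisfy $(\xi+\eta)^kC^{\rm top}_{J+k}=\xi^kC_J^{\rm top}$. Then every power of $\xi+\eta$ divides $C_J^{\rm top}$, which is impossible. \epf

\begin{lemma}\label{lower}
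If a source $\Phi$ has level $\ell\le J$, then $\Phi-c_\ell\Lambda_\ell$ has level $\ell-1$ for some $c_\ell\in\mathbb C$.
\end{lemma}

\pf For $a\ge J$ and $d\ge0$ put $B_{a,d}(\xi)=\nabla^\xi_{V_a}\Phi_{a+d-\ell}$. For $a>J$ the same formula gives $B_{a,-1}=0$, by the assumption on the level.

Let $a>J$. Then $\nabla_{V_a}^\xi Ev$ equals $\xi$ for $v=V_{a-1}$, equals $\xi V+aV_X$ for $v=V_a$, and vanishes for all other fields. Applying $\nabla_{V_a}^\xi$ to (\ref{src}) with $j=a+d-\ell-1$, we get
\begin{equation}\label{rec}
\begin{split}
(D+\xi)B_{a,d}={}&\xi B_{a-1,d}+EB_{a,d-1}+B_{a,d-1}(D+\xi)\big[\xi V+aV_X\big]\\
&-\big(V(D+\xi)+(a+d-\ell-1)V_X\big)B_{a,d-1},
\end{split}
\end{equation}
where $B_{a,d-1}(D+\xi)$ is the operator obtained by substitution as above.

We claim that $B_{a,d}$ involves only $V_0,\dots,V_{d-1}$ and their derivatives. Suppose that this holds with $d-1$ in place of $d$. Then the terms of (\ref{rec}) containing $B_{a,d-1}$ involve only $V_0,\dots,V_{d-1}$; for $d=0$ they are absent. For any other field $u$, the polynomials $C_a=\nabla_u^\eta B_{a,d}$ therefore satisfy the hypothesis of Lemma \ref{div}, and vanish. This proves the claim. In particular $B_{a,0}$ has constant coefficients, and (\ref{rec}) shows that it does not depend on $a$. Write $B_{a,0}=A(\xi)\in\mathbb C[\xi]$.

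Next put
\[
H_{a,b}(\xi,\eta)=\nabla^\eta_{V_b}B_{a,b+1}=\nabla^\eta_{V_b}\nabla^\xi_{V_a}\Phi_{a+b+1-\ell},\qquad a\ge J,\ b\ge0.
\]
Apply $\nabla_{V_b}^\eta$ to (\ref{rec}) with $d=b+1$. By the claim and (\ref{rule}), for $a>J$,
\begin{align*}
(D+\xi+\eta)H_{a,0}&=\xi H_{a-1,0}+(\xi+a\eta)A(\xi+\eta)-(\xi+(a-\ell)\eta)A(\xi),\\
(D+\xi+\eta)H_{a,b}&=\xi H_{a-1,b}+\eta H_{a,b-1},\qquad b\ge1 .
\end{align*}
Substitution shows that these equations are solved by the polynomials
\begin{equation}\label{H}
H_{a,b}=(a\eta-b\xi)\,\frac{A(\xi+\eta)-A(\xi)}{\eta}+\ell A(\xi).
\end{equation}
By Lemma \ref{div} and induction on $b$, there is no other solution.

Second derivatives are symmetric, so $H_{a,b}(\xi,\eta)=H_{b,a}(\eta,\xi)$ for all $a,b\ge J$. Comparing the coefficients of $a$ in (\ref{H}) gives
\[
(\xi+\eta)A(\xi+\eta)=\xi A(\xi)+\eta A(\eta).
\]
Hence the polynomial $\xi A(\xi)$ is linear, and $A$ is a constant $c_\ell$. The source $\Lambda_\ell$ has level $\ell$, and for it $A=1$. So the $j$-th coefficient of $\Phi-c_\ell\Lambda_\ell$ does not involve $V_{j+\ell}$ when $j+\ell>J$. This is the assertion. \epf

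\begin{lemma}\label{rat}
If all coefficients $\Psi_j$ of a source $\Psi=c\log p+\sum\Psi_jp^{-j}$ lie in $\cA_J$, then $\Psi_p$ is a rational function of $p$ over $\cA$.
\end{lemma}

\pf We work in the vector space over $\cA$ with basis the differentials $d(D^su)$ of the independent variables. The derivations $D$ and $E$ act on it and commute with $d$. By a {\it relation of order $S$} we mean an identity with finitely many terms,
\begin{equation}\label{rel}
\sum_{s=0}^S\sum_{j\ge0}\big(x_{j,s}D^sd\Psi_j+y_{j,s}D^sdV_j\big)=0,\qquad x_{j,s},y_{j,s}\in\cA .
\end{equation}
Its leading coefficients are $x_j=x_{j,S}$ and $y_j=y_{j,S}$. Every relation has $y_{J+1}=0$, because $d(D^SV_{J+1})$ occurs in no other term.

The $\Psi_j$ involve only $m'=m+J+1$ fields. Let $\Psi_0,\dots,\Psi_{m'}$ have differential order at most $s_0$. The $(m'+1)(S+1)$ forms $D^sd\Psi_j$ with $j\le m'$, $s\le S$ lie in a space of dimension $m'(S+s_0+1)$. For large $S$ they are linearly dependent. So there is a relation in which all $y_{j,s}$ vanish and the leading coefficients $x_j$ do not all vanish.

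Put $\Gamma=E-VD$ and $\psi_j=j\Psi_j-c\,\delta_{j0}$, so that $-p\Psi_p=\sum_j\psi_jp^{-j}$. By (\ref{chain}) and (\ref{src}), modulo multiples of the undifferentiated forms $d\Psi_j$, $dV_j$, $dV$,
\[
\Gamma d\Psi_j\equiv Dd\Psi_{j+1}+\psi_jDdV,\qquad \Gamma dV_j\equiv DdV_{j+1}+jV_jDdV .
\]
Also $[\Gamma,D^s]$ is an operator of order at most $s$ in $D$. Thus $\Gamma$ turns a relation of order $S$ into one of order $S+1$, with leading coefficients
\[
x'_0=0,\qquad x'_{j+1}=x_j,\qquad y'_0=\sum_j(x_j\psi_j+jy_jV_j),\qquad y'_{j+1}=y_j .
\]
Start from the relation found above and put $\kappa_k=\sum_jx_j\psi_{j+k}$ for $k\ge0$. Suppose that some $\kappa_k$ is nonzero, and take the least such $k$. After $k+1$ applications of $\Gamma$ we have $y_0=\kappa_k$. After $J+1$ more we have $y_{J+1}=\kappa_k\ne0$, a contradiction. So all $\kappa_k$ vanish, which says that $(\sum_jx_jp^j)\Psi_p$ is a polynomial. \epf

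\noindent{\bf Proof of Theorem \ref{class}}. Apply Lemma \ref{lower} with $\ell=J,J-1,J-2,\dots$ in turn. Each coefficient is changed only finitely often. So $\Psi=\Phi-\sum_{\ell\le J}c_\ell\Lambda_\ell$ is a source with all coefficients in $\cA_J$. By Lemma \ref{rat}, $\Psi_p$ is rational, and it vanishes at infinity.

Pass to the algebraic closure of $\cA$. The derivations extend to it uniquely, and the kernel of $D$ is still $\mathbb C$. Let $p_1,\dots,p_N$ be the nonzero poles of $\Psi_p$, let $p_0=0$, and let $\gamma_i$ be the residue at $p_i$. Equation (\ref{src}) can be written as
\[
E\Psi=(p+V)D\Psi-pV_X\Psi_p-pD\Psi_0 .
\]
Differentiation in $p$ gives
\[
D\Psi=E\Psi_p-(p+V)D\Psi_p+V_X(p\Psi_p)_p+D\Psi_0 ,
\]
so $D\Psi$ is rational. Then $D\Psi_p=(D\Psi)_p$ has no residues. Its residue at $p_i$ is $D\gamma_i$, so each $\gamma_i$ is constant.

Integrating the partial fractions of $\Psi_p$, we write $\Psi$ as a sum of blocks (\ref{blk}) and (\ref{blk0}). The constant of integration is placed in $g_{0,0}$. Each $\cD_2\Psi^{(i)}$ is rational with no finite pole other than $p_i$, and their sum is a polynomial. Hence none with $i\ge1$ has a pole. By Lemma \ref{block}, these blocks satisfy (\ref{flow}) with $k=2$ and are sources. Then $\Psi^{(0)}$ is a source as well, which is the last equation in (\ref{flow}). \epf

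\noindent{\bf Remark}. A nonzero local source involves infinitely many $V_j$. So $f=0$ in (\ref{main}) whenever $\Phi$ depends on finitely many fields altogether.

\medskip
Theorem \ref{class} also lists the symmetry constraints $\Phi=0$. After a change of sign of $\Psi$, each of them has the form
\begin{equation}\label{con}
f(\cL)=f(\cL)_{\ge1}+\Psi .
\end{equation}
Conversely, let $f=\cL^n+\cdots$ with $n\ge1$, let the coefficient of $\log\cL$ in $f$ be $\sum_i\gamma_i$, and let the fields of $\Psi$ be independent. Then (\ref{con}) expresses $V_{n-1},V_n,\dots$ through $V_0,\dots,V_{n-2}$ and these fields. The difference $\Phi$ of its two sides satisfies the linear equations $(\cD_k\Phi)_{\le0}=0$, so all flows preserve (\ref{con}). By Proposition \ref{comm} they restrict to commuting (1+1)-dimensional systems of hydrodynamic type. The constrained hierarchy of \cite{XZ} is the special case (\ref{xz}).

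The logarithms cannot be reached from a fixed number of squared eigenfunctions. This needs no WKB ansatz.

\begin{proposition}\label{limit}
Let $q_i$, $r_i$, $1\le i\le N$, be smooth functions of $X$ depending on $\epsilon$, and write
\[
\sum_{i=1}^Nq_i(\epsilon D)^{-1}r_i\,\epsilon D=\sum_{j\ge0}\Phi_j^\epsilon(\epsilon D)^{-j}.
\]
Suppose that each $\Phi_j^\epsilon$ tends to a function $\Phi_j$ as $\epsilon\to0$, locally uniformly with all derivatives. Then, for each $X$, $\sum_j\Phi_jp^{-j}$ is a rational function of $p$ with at most $N$ poles, counted with multiplicity.
\end{proposition}

\pf Put $M_{a,b}=\sum_i[(\epsilon D)^aq_i][(-\epsilon D)^br_i]$. Then $M_{0,b}=\Phi_b^\epsilon$ and $M_{a+1,b}=M_{a,b+1}+\epsilon DM_{a,b}$. By induction on $a$, $M_{a,b}\to\Phi_{a+b}$ with all derivatives. The matrix $(M_{a,b})$ has rank at most $N$, hence so has the Hankel matrix $(\Phi_{a+b})$. By Kronecker's theorem, $\sum_j\Phi_jp^{-j-1}$ is rational of degree at most $N$. \epf

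\section{Hyperbolicity and the Cauchy problem}

By Theorem \ref{class} it suffices, up to local terms, to study standard sources. Let $n\ge3$ and
\[
G=p^n+nVp^{n-1}+u_{n-2}p^{n-2}+\dots+u_1p+\Psi .
\]
With $\Gamma=\frac12\partial_Y-V\partial_X$, equation (\ref{lax}) consists of (\ref{flow}) for $k=2$ and
\begin{equation}\label{sys}
\Gamma u_l=u_{l-1,X}-lV_Xu_l+\delta_{l1}V_T,\qquad 1\le l\le n-1,
\end{equation}
where $u_0=\Psi_0$ and $u_{n-1}=nV$. For $n=3$, eliminating $u_1$ gives the dmKP equation with a general source,
\begin{equation}\label{eq3}
V_T-\tfrac34D^{-1}V_{YY}-\tfrac32V_XD^{-1}V_Y+\tfrac32V^2V_X+\Psi_{0,X}=0 .
\end{equation}
For $\Psi_0=-\sum a_i/p_i$ this is the equation of \cite{XZ}.

We treat (\ref{lax}) as the first order system
\begin{equation}\label{first}
U_Y=\mathsf A(U)U_X+\mathsf BU_T
\end{equation}
for the vector $U$ formed by $V$, the $u_l$ and the fields of $\Psi$. It has $M=n-1+\sum_i(e_i+1)$ components, the sum being over the blocks present. We take the system real: $V$ and the $u_l$ are real, and the set of blocks is invariant under complex conjugation.

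A state $U$ is called {\it regular} if the $p_i$ are distinct and $G_p$ has a pole of order exactly $e_i+1$ at $p_i$ for every block present, including $\Psi^{(0)}$. This leaves aside the block with $e_0=\gamma_0=0$. That block is a single field with $\Gamma g_{0,0}=0$, and it only multiplies the determinant below by $\eta-2V\xi$.

Put $\Delta(\xi,\eta,\tau)=\det(\eta-\xi\mathsf A-\tau\mathsf B)$. The system is {\it hyperbolic} at $U$ with respect to a real covector $\nu$ if $\Delta(\nu)\ne0$ and $t\mapsto\Delta(\zeta+t\nu)$ has only real roots for every real $\zeta$. The set of such $\nu$ is open \cite{Ga}.

\begin{lemma}\label{det}
Let $\Pi(p)=\prod_i(p-p_i)^{e_i+1}$. At a regular state,
\begin{equation}\label{char}
\Delta\big(1,2(\mu+V),\tau\big)=\frac{2^M}{n}\,\Pi(\mu)\big(G_p(\mu)-\tau\big),\qquad \Delta(0,\eta,\tau)=\eta^M .
\end{equation}
\end{lemma}

\pf The map from a variation $\dot U$ to the variation $\dot G$ is a bijection onto the functions $p\,h(p)/\Pi(p)$ with $\deg h<M$. The coefficient of $p^{M-1}$ in $h$ is $h_{M-1}=n\dot V$. At the covector $(1,2(\mu+V),\tau)$, the symbol of (\ref{lax}) sends $\dot G$ to $2(\mu-p)\dot G+2p(G_p-\tau)\dot V$. In terms of $h$ this is
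\[
h\mapsto2\big(\mu h-(ph-h_{M-1}\chi)\big),\qquad \chi=\Pi\,(G_p-\tau)/n .
\]
The polynomial $\chi$ is monic of degree $M$. The map $h\mapsto ph-h_{M-1}\chi$ is multiplication by $p$ modulo $\chi$, so its characteristic polynomial is $\chi$. This proves the first formula. The second holds because $\mathsf B^2=0$. \epf

\begin{theorem}\label{hyp}
At a regular state, the system (\ref{first}) is hyperbolic with respect to some covector if and only if $n=3$, all $e_i$ are zero, all $p_i$ are real, and there is a real $\mu_0$ such that
\begin{equation}\label{sign}
\gamma_i(\mu_0-p_i)>0\quad\mbox{for every block.}
\end{equation}
In that case it is symmetric hyperbolic with respect to $\nu=(1,2(\mu_0+V),\tau_0)$ for every $\tau_0>G_p(\mu_0)$.
\end{theorem}

\pf Suppose that the system is hyperbolic with respect to $\nu$. By openness and scaling we may assume that $\nu=(1,2(\mu_0+V),\tau_0)$, where $\mu_0$ is not a pole of $G_p$. Consider the real rational function
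\[
R(\mu)=\frac{G_p(\mu)-\tau_0}{\mu-\mu_0}.
\]
Away from its poles, (\ref{char}) shows that $\Delta$ vanishes at
\[
\big(1,2(\mu+V),G_p(\mu)\big)=(\mu-\mu_0)\Big[(0,2,R(\mu))+\frac{\nu}{\mu-\mu_0}\Big].
\]
By hyperbolicity, $R(\mu)$ is therefore never real when $\mu$ is non-real.

Near a pole, $R$ takes all large values, so $R$ has no non-real poles. Hence ${\rm Im}\,R$ has constant sign in the upper half-plane. This excludes multiple poles, both on the real axis and at infinity. Since $R\sim n\mu^{n-2}$ at infinity, we get $n=3$, and the sign is positive. All $e_i$ are zero, and the residues $\gamma_i/(p_i-\mu_0)$ of $R$ must be negative. This is (\ref{sign}).

Conversely, let $n=3$, $e_i=0$ and $p_i$ real. Put $u=u_1$ and $\theta_i=\log|p_i|$ for $i\ge1$. If $\Psi^{(0)}$ is present, put $\theta_0=-g_{0,0}/\gamma_0$. Then $\Psi_{0,X}=-\sum_i\gamma_i\theta_{i,X}$, and (\ref{flow}), (\ref{sys}) become
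\begin{gather*}
\Gamma\theta_i-p_i\theta_{i,X}-V_X=0,\qquad 3\Gamma V+6VV_X-u_X=0,\\
\Gamma u+\sum_i\gamma_i\theta_{i,X}+uV_X-V_T=0 .
\end{gather*}
Multiply the first equation by $\gamma_i$ and the second by $-\frac13$. Replace the third by $2V$ times the second minus the third. With $\Gamma'=\Gamma+2VD$ we obtain the equivalent system
\begin{equation}\label{sym}
\begin{split}
\gamma_i(\Gamma-p_iD)\theta_i-\gamma_iDV&=0,\\
\tfrac13Du-\Gamma'V&=0,\\
-\sum_i\gamma_iD\theta_i-\Gamma'u+(\partial_T-uD+6V\Gamma')V&=0 .
\end{split}
\end{equation}
Its three coefficient matrices are symmetric in the variables $(\theta_i,u,V)$. At the covector $(1,2(\mu+V),\tau)$ the operators $D$, $\Gamma$, $\Gamma'$ have symbols $1$, $\mu$, $\mu+2V$. Moreover
\[
G_p(\mu)=3\mu^2+6V\mu+u+\sum_i\frac{\gamma_i}{\mu-p_i}.
\]
Completing squares, we find that the quadratic form of the symbol is
\begin{equation}\label{form}
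\sum_i\gamma_i(\mu-p_i)\Big(\dot\theta_i-\frac{\dot V}{\mu-p_i}\Big)^2
+\tfrac13\big(\dot u-3(\mu+2V)\dot V\big)^2+\big(\tau-G_p(\mu)\big)\dot V^2 .
\end{equation}
It is positive definite for $\mu=\mu_0$, $\tau=\tau_0$. This proves symmetric hyperbolicity, and hence hyperbolicity. \epf

\noindent{\bf Remark}. Condition (\ref{sign}) says that, along the real axis, the poles with positive residues precede those with negative residues. Equivalently, the step function with jumps $\gamma_i$ at $p_i$ has a single hump, as in Gardner's stability condition for a plasma \cite{Gr}. One real logarithm always satisfies it.

\medskip
The dichotomy carries over to the nonlinear Cauchy problem. For a real covector $\nu=(\xi_0,\eta_0,\tau_0)$ put $\sigma=\xi_0X+\eta_0Y+\tau_0T$.

\begin{theorem}\label{cauchy}
{\rm (a)} Let $n=3$, let the source consist of real logarithms, and let $\nu=(1,\eta_0,\tau_0)$. Let $\mathcal O$ be the set of states $(\theta_i,u,V)$ at which $\mu_0=\eta_0/2-V$ satisfies (\ref{sign}) and $\tau_0>G_p(\mu_0)$. Let $s\ge3$ be an integer and $\bar U$ a constant state. Take data on the plane $\sigma=0$ which lie in $\bar U+H^s(\mathbb R^2)$ and have values in a compact subset of $\mathcal O$. Then for some $\delta>0$ there is a unique solution with
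\[
U-\bar U\in C([-\delta,\delta];H^s)\cap C^1([-\delta,\delta];H^{s-1}),
\]
and it depends continuously on the data.

{\rm (b)} Let $\bar U$ be a regular state of (\ref{first}), with any $n\ge3$. Suppose that $\Delta(\nu)\ne0$ and that the system is not hyperbolic at $\bar U$ with respect to $\nu$. Then there are a neighbourhood $\mathcal N$ of $\bar U$ and smooth data on $\sigma=0$, arbitrarily close to $\bar U$ in every $C^k$ norm, with the following property. On no slab $0\le\sigma<\delta$ does the Cauchy problem have exactly one $C^1$ solution with values in $\mathcal N$.
\end{theorem}

\pf (a) The system (\ref{sym}) has smooth symmetric coefficients. By (\ref{form}), the coefficient of $\partial_\sigma$ is positive definite on $\mathcal O$. For such a system in $d$ space variables, the stated existence, uniqueness and continuous dependence hold for integers $s>d/2+1$ \cite{Ka,Ma}. Here $d=2$.

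(b) For some real $\zeta$, the polynomial $\Delta(\zeta+t\nu)$ at $\bar U$ has a non-real root $t$. This persists when $\zeta$ is perturbed. By (\ref{char}), $\Delta$ is linear in $\tau$ with coprime coefficients, so it is irreducible. All but finitely many lines through $\nu$ therefore meet the curve $\Delta=0$ in $M$ distinct points, and we may assume that the root is simple.

The covector $\zeta+t\nu$ is not proportional to a real one. By (\ref{char}) it is proportional to $(1,2(\mu+V),G_p(\mu))$ with $\mu$ non-real. After conjugation we may take ${\rm Im}\,\mu>0$. Let $v=(v_1,v_2,v_3)\neq0$ be a real vector annihilated by $\zeta$ and $\nu$, and put
\[
F=v_1p+v_2\cQ_2+v_3G .
\]
Then $F_p(\mu)=0$. Since $\mu$ is non-real, $v_3\ne0$, and $\mu$ is a simple zero of $F_p$. Choose $\mathcal N$ so small that this zero continues to a smooth function $\mu(U)$ with values in a compact subset of the upper half-plane. Put $\rho(U)=F(\mu(U))$, using fixed local branches of the logarithms. Then
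\[
\partial\rho/\partial u_1=v_3\mu\ne0 .
\]

Let $x=\zeta\cdot(X,Y,T)$. Take data which differ from $\bar U$ only in the component $u_1$, by a small nonzero smooth function of $x$ supported in $[0,1]$. Along the initial plane, $\rho$ is constant for $x<0$ but is not constant everywhere.

Suppose that there is exactly one solution on some slab. The equations and the data are invariant under translations along $v$, hence so is the solution. By (\ref{lax}),
\[
\cD_2F=2p\,(v_1V_X+v_2V_Y+v_3V_T)=0 .
\]
Setting $p=\mu(U)$ gives
\begin{equation}\label{belt}
\rho_Y=2(\mu+V)\rho_X .
\end{equation}
Both $(x,\sigma)$ and, since $v_3\ne0$, $(X,Y)$ serve as coordinates on the plane $T=0$, which is transversal to $v$. So (\ref{belt}) is a uniformly elliptic Beltrami equation on the strip $0<\sigma<\delta$ of that plane.

Extend $\rho$ by its constant boundary value to the region $x<0$, $\sigma<0$, and extend the coefficient there by a constant. We obtain a locally Lipschitz solution of a Beltrami equation on a connected open set, and it is constant on an open subset. Such a solution is a holomorphic function composed with a homeomorphism (Stoilow factorization \cite{AIM}). Hence $\rho$ is constant, which contradicts the choice of the data. \epf

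Complex Riemann invariants such as $\rho$ were used for polynomial reductions of the Benney chain by Bialy \cite{Bi}.

\medskip
For example, consider (\ref{eq3}) in the following two cases.

\medskip\noindent 1. {\it Logarithmic sources}. Here
\begin{gather*}
V_T-\tfrac34D^{-1}V_{YY}-\tfrac32V_XD^{-1}V_Y+\tfrac32V^2V_X=\sum_{i=1}^N\gamma_i\frac{p_{i,X}}{p_i},\\
p_{i,Y}=(p_i^2+2Vp_i)_X .
\end{gather*}
Consider bounded data in $\bar U+H^s$ for which the $p_i$ stay away from zero and $\gamma_i(\eta_0/2-V-p_i)$ has a positive lower bound. Theorem \ref{cauchy}(a) applies to them once $\tau_0$ is large enough, whatever their size.

\medskip\noindent 2. {\it The sources of Xiao and Zeng}. Here $e_i=1$. Consider any state with nonzero $a_i$ and distinct nonzero $p_i$. By Theorem \ref{hyp} the equation is hyperbolic in no direction, so Theorem \ref{cauchy}(b) applies on every non-characteristic plane. By Proposition \ref{limit}, a standard source which is a smooth limit of a fixed number of squared eigenfunctions has all $\gamma_i=0$. So the same conclusion holds at the regular states of every such source that depends on $p$.

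\medskip\noindent{\bf Remark}. The planes $T={\rm const}$ are characteristic by (\ref{char}), as they are without sources. They are the limits of the planes in Theorem \ref{cauchy}(a) as $\tau_0\to\infty$. We make no claim about this characteristic problem.

\end{document}
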